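\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}

\title{All Stationary Measures, Zero-Noise Limits and Random Equilibria of Stochastic Lotka--Volterra Systems with a Common Growth Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Lotka--Volterra (LV) systems whose common growth rate is perturbed by a white noise, in any dimension and with an arbitrary interaction matrix. We prove that multiplication by an independent Gamma variable is a bijection from the invariant measures of the deterministic flow onto the stationary measures. This settles the problem of Chen, Dong, Jiang, Niu and Zhai on cones over periodic and quasiperiodic orbits. It also turns their theorem on vanishing noise into an exact description: if solutions do not explode, the limiting measures are precisely the invariant measures. Their supports fill the measure center, and we construct a competitive system in which this set is strictly smaller than the Birkhoff center.

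We also give a necessary and sufficient condition for the transition probabilities to converge, and we classify the invariant measures and the random equilibria of the random dynamical system. Its invariant measures are all of product type if and only if the deterministic flow has zero entropy. For the turbulent three dimensional class we compute every limit point of the law of the solution and of its time averages.
\end{abstract}

\tableofcontents

\section{Introduction}

Busse and Heikes \cite{BH} explained turbulent convection in a rotating layer by the competition of three families of rolls. The squared amplitudes obey the May--Leonard equations \cite{ML}, and the fluid passes cyclically from one unstable family to the next. A fluctuation of the Rayleigh number changes all linear growth rates by the same amount. This led Chen, Dong, Jiang, Niu and Zhai \cite{CDJNZ} to the system
\begin{equation}\label{slv}
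dy_i=y_i\Big(r+\sum_{j=1}^na_{ij}y_j\Big)dt+\sigma y_i\circ dB_t,\qquad i=1,\dots,n,
\end{equation}
on the positive orthant $\R^n_+$, where $B$ is a scalar Brownian motion. We write $\Phi(t,\omega,y)$ for its solution, and $\Psi(t,y)=\Psi_t(y)$ for the solution of
\begin{equation}\label{dlv}
\dot y_i=y_i\Big(r+\sum_{j=1}^na_{ij}y_j\Big),\qquad i=1,\dots,n.
\end{equation}

The starting point of \cite{CDJNZ} is a decomposition formula, which expresses $\Phi$ through $\Psi$ and a stochastic Logistic equation. From it the authors obtain a stationary measure for every bounded orbit of (\ref{dlv}). Their main theorem on small noise \cite[Section 5]{CDJNZ} assumes that (\ref{dlv}) is dissipative. It states that these measures are tight, and that their limits as $\sigma\to0$ are invariant under $\Psi$ and supported in the Birkhoff center; see \cite{CDJZ} for a general framework. For three dimensional competitive systems they find all stationary measures except in the turbulent class 27\,c). In a remark in their Section 4 they ask whether, in general, the cone over a periodic or quasiperiodic orbit carries a unique nontrivial stationary measure.

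Xiao, Zhang and Zhou \cite{XZZ} classified the ergodic stationary measures of a three dimensional cubic Kolmogorov system, which takes the form (\ref{slv}) in the variables $y_i=x_i^2$. Both papers prove uniqueness on a cone through the strong Feller property and irreducibility. Such an argument is confined to the simplest orbits, because a solution of (\ref{slv}) never leaves the two dimensional cone over one orbit of $\Psi$. For the same reason the theories of Hening and Nguyen \cite{HN} and of Bakhtin, Raqu\'epas and Young \cite{BRY}, which need irreducible noise, do not apply.

The purpose of this paper is to describe the statistical behavior of (\ref{slv}) with no condition on $n$ or on $(a_{ij})$. We assume neither dissipativity nor global existence. Let $r>0$, and for a probability measure $\mu$ on $\R^n_+$ put
\begin{equation}\label{S}
S_\sigma\mu=\text{the law of }uZ,
\end{equation}
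where $Z$ has law $\mu$ and $u$ is an independent Gamma variable with shape and rate $2r/\sigma^2$. Our central result, Theorem \ref{class}, is that
\[
\nu\text{ is stationary for (\ref{slv})}\iff \nu=S_\sigma\mu\text{ for a unique invariant measure $\mu$ of (\ref{dlv})}.
\]
Ergodic measures correspond to ergodic measures, and every ergodic stationary measure is mixing. For $r\le0$ only the Dirac measure at the origin is stationary. The proof rests on a decomposition formula for the transition probabilities, valid in total variation up to an error $O(t^{-1/2})$, which we establish in Section 2. In Section 3 we deduce the classification, answer the question on cones, and determine the limits of the transition probabilities and of the occupation measures.

In Section 4 we identify all zero-noise limits, and we show by a competitive system with nine species that the Birkhoff center is not the optimal bound for their supports. Section 5 treats the invariant measures of the random dynamical system, which may depend on the future of the noise. They are the joinings of $\Psi$ with the Bernoulli flow of infinite entropy, and this gives a classification of the random equilibria. Section 6 solves class 27\,c) for all parameter values.

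Several ingredients are classical. The dilations and the flow of the quadratic part of (\ref{dlv}) generate a local action of the affine group, so Theorem \ref{class} is in the spirit of Furstenberg's boundary theory \cite{F63}, although we do not use that theory. The time reversal in Section 2 is Dufresne's \cite{Du}. The link between Gaussian averages and windows of length $\sqrt t$ comes from Borel summability \cite{Bi}. The deterministic time averages in Section 6 are due to Gaunersdorfer \cite{Ga}.

Throughout, $O$ is the origin, $|y|=\sum_i|y_i|$, and $\Lambda(K)=\{\lambda y:\lambda\ge0,\ y\in K\}$. The law of $Y$ is $\LL(Y)$, the total variation norm is $\|\cdot\|$, and $N(a,v)$ is the normal law with mean $a$ and variance $v$. The letter $G$ denotes a standard normal variable. Invariant and stationary measures are probability measures unless stated otherwise. We take $\sigma>0$, and $r>0$ except in Proposition \ref{sub} and Remark \ref{ito}.

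\section{Stochastic Decomposition Formula for Transition Probabilities}

Let $(\Omega,\mathcal F,\PP,\theta_t)$ be the two-sided Wiener shift, restricted to the invariant set on which $B_t/t\to0$ as $|t|\to\infty$. Let $\mathcal F_-=\sigma(B_t:t\le0)$ and
\[
\alpha=2r/\sigma^2,\qquad \kappa=\sigma/r,\qquad X_t=rt+\sigma B_t .
\]
The solution of $dg=rg(1-g)dt+\sigma g\circ dB_t$ with initial value $x>0$, and its integral, are
\[
g^x_t=\frac{xe^{X_t}}{1+rx\int_0^te^{X_s}ds},\qquad
\tau^x_t=\int_0^tg^x_sds=\frac1r\ln\Big(1+rx\int_0^te^{X_s}ds\Big).
\]
Hence $\tau^x_t/t\to1$ as $t\to\infty$, and
\begin{equation}\label{clock}
\tau^x_t=t+\kappa B_t+r^{-1}\ln(x/g^x_t).
\end{equation}
The random equilibrium $u(\omega)=(r\int_{-\infty}^0e^{X_s}ds)^{-1}$ satisfies $g_t^{u(\omega)}=u(\theta_t\omega)$. Its law $\gamma$ is the Gamma law with shape and rate $\alpha$ \cite{Du,CDJNZ}, which has mean $1$ and variance $1/\alpha$. The decomposition formula of \cite{CDJNZ}, a consequence of the chain rule, reads
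\begin{equation}\label{dec}
\Phi(t,\omega,xz)=g^x_t\,\Psi(\tau^x_t,z),\qquad x>0,\ z\in\R^n_+ .
\end{equation}
It holds up to the common explosion time of the two sides, and also for $\sigma=0$. With $T_t(\omega)=\int_0^tu(\theta_s\omega)ds$ it gives
\begin{equation}\label{udec}
\Phi(t,\omega,u(\omega)z)=u(\theta_t\omega)\Psi(T_t(\omega),z).
\end{equation}

Let $D$ be the set of $z$ for which $\Psi(t,z)$ exists for all $t\ge0$. It is a Borel set on which $\Psi$ is a continuous semiflow. By (\ref{dec}) with $\sigma=0$, it is a cone. By (\ref{dec}) with $\sigma>0$, solutions of (\ref{slv}) starting in $D$ stay in $D$, and all others explode. Thus stationary and invariant measures live on $D$. We write $P(t,y,\cdot)$ and $P_t$ for the transition probabilities and the semigroup on $D$, and $\II(\Psi)$ for the set of invariant measures of $\Psi$.

We shall also observe $g$ in the time $s=\tau_t$. The process $\hat g$ defined by $\hat g_{\tau_t}=g_t$ solves the square-root equation
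\begin{equation}\label{cir}
d\hat g=(r+\sigma^2/2-r\hat g)\,ds+\sigma\sqrt{\hat g}\,d\hat B_s
\end{equation}
for some Brownian motion $\hat B$. Its stationary law is $\hat\gamma(da)=a\,\gamma(da)$.

\begin{lemma}\label{inj}
The map $S=S_\sigma$ of (\ref{S}) is affine, weakly continuous and injective on probability measures. If $S\mu_k\to\nu$ weakly, then $\mu_k$ converges weakly to a probability measure $\mu$ with $S\mu=\nu$.
\end{lemma}

\begin{proof}
The first two properties are clear, and $S\mu(\{O\})=\mu(\{O\})$. For $\xi\in\R$ and bounded Borel $b$,
\[
\int_{y\ne O}|y|^{i\xi}b(y/|y|)\,dS\mu=\frac{\Gamma(\alpha+i\xi)}{\alpha^{i\xi}\Gamma(\alpha)}\int_{y\ne O}|y|^{i\xi}b(y/|y|)\,d\mu .
\]
The Gamma function has no zeros, so $S\mu$ determines $\mu$. Finally $S\mu(|y|>R)\ge\PP(u\ge1)\,\mu(|y|>R)$. Hence, if $S\mu_k\to\nu$, the sequence $\mu_k$ is tight, and its only limit point is $S^{-1}\nu$.
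\end{proof}

Let $W$ be a Brownian motion and $I_t=r\int_0^te^{-rs-\sigma W_s}ds$. Then $1/I_\infty$ has law $\gamma$. Substituting $W_s=B_t-B_{t-s}$, we obtain
\begin{equation}\label{rev}
\LL(1/g^x_t,B_t)=\LL(J_t,W_t),\qquad J_t=I_t+x^{-1}e^{-rt-\sigma W_t}.
\end{equation}
In this section $c,C>0$ depend only on $(r,\sigma)$, and $C_x$ depends in addition on $x$.

\begin{lemma}\label{smooth}
For all $m,t\ge1$,
\[
\|\LL(I_m,W_t)-\LL(I_\infty,W_t)\|\le Ce^{-cm},\qquad
\|\LL(J_t,W_t)-\LL(I_\infty,W_t)\|\le C_xe^{-ct}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal G=\sigma(W_s:s\ge1)$. On $[0,1]$ write $W_s=sW_1+Gk(s)+b_s$, where $k(s)=\sqrt2\sin(\pi s)/\pi$ and $Gk$ is the first term in the Karhunen--Lo\`eve expansion of the Brownian bridge. Then $G$, $b$ and $\mathcal G$ are independent. Given $b$ and $\mathcal G$, we have $I_1=h(G)$ with
\[
h(v)=r\int_0^1\exp\{-rs-\sigma sW_1-\sigma b_s-\sigma vk(s)\}\,ds .
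\]
This is a decreasing diffeomorphism of $\R$ onto $(0,\infty)$. Since $0\le k\le1$,
\[
|h''|\le\sigma|h'|,\qquad 1/|h'(v)|\le C\exp\{\sigma(|W_1|+\sup|b|+|v|)\}.
\]
Let $\varphi$ be the normal density. The density $\varrho$ of $h(G)$ satisfies $\varrho(h(v))=\varphi(v)/|h'(v)|$, which tends to zero as $v\to\pm\infty$. Moreover
\[
\int|\varrho'|\le\int\frac{(|v|+\sigma)\varphi(v)}{|h'(v)|}\,dv\le Ce^{\sigma|W_1|+\sigma\sup|b|}.
\]
A translation by $a$ changes $\varrho$ by at most $|a|\int|\varrho'|$ in $L^1$. Fix $p\in(0,1]$ with $2p<\alpha$, and let $R,R'$ be $\mathcal G$-measurable. We average over $b$, whose supremum has Gaussian tails, and use $\min(2,a)\le2a^p$ and the Cauchy--Schwarz inequality:
\[
\|\LL(I_1+R,W_t)-\LL(I_1+R',W_t)\|\le\E\min\big(2,Ce^{\sigma|W_1|}|R-R'|\big)\le C\big(\E|R-R'|^{2p}\big)^{1/2}.
\]
The variables $I_m-I_1$, $I_\infty-I_1$ and $J_t-I_1$ are $\mathcal G$-measurable. Also $I_\infty-I_m$ is $e^{-rm-\sigma W_m}$ times an independent copy of $I_\infty$. Since $2p<\alpha$, we have $\E I_\infty^{2p}<\infty$, and $\E e^{-2p(rm+\sigma W_m)}=e^{-2p(r-p\sigma^2)m}$ decays exponentially. This gives the first estimate. Comparing $J_t$ with $I_t$ in the same way gives the second.
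\end{proof}

For $z\in D$ let
\[
\mu_{t,z}=\LL\big(\Psi((t+\kappa\sqrt t\,G)^+,z)\big).
\]
This is the average of the deterministic orbit over a Gaussian window of width $\kappa\sqrt t$ around $t$.

\begin{theorem}[Decomposition Formula in Total Variation]\label{llt}
For all $x,t>0$ and $z\in D$,
\begin{align}
\|\LL(g^x_t,\tau^x_t)-\gamma\otimes N(t,\kappa^2t)\|&\le C_xt^{-1/2},\label{llt1}\\
\|P(t,xz,\cdot)-S\mu_{t,z}\|&\le C_xt^{-1/2}.\label{llt2}
\end{align}
The constant does not depend on $z$, $n$ or $(a_{ij})$.
\end{theorem}

\begin{proof}
We may assume $t\ge2$. We use the elementary bound $\|N(a,v)-N(a',v)\|\le|a-a'|/\sqrt v$. Since $N(0,t)=N(0,t-m)*N(0,m)$, it implies
\begin{equation}\label{gauss}
\|N(w,t-m)-N(0,t)\|\le(|w|+\sqrt m)/\sqrt{t-m},\qquad 0\le m<t .
\end{equation}
For a signed measure $\lambda$ on $\R^2$ with first marginal $\lambda'$, put $\Pi\lambda=\lambda-\lambda'\otimes N(0,t)$. Let $\lambda_m=\LL(I_m,W_t)$, so that $\Pi\lambda_0=0$, and let
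\[
\eta_m=\LL(I_m,W_m)-\LL(I_{m-1},W_m).
\]
By Lemma \ref{smooth}, $\|\eta_m\|\le Ce^{-cm}$. By the Cauchy--Schwarz inequality, $\int|w|\,|\eta_m|(da,dw)\le(2m\|\eta_m\|)^{1/2}$. For integers $1\le m\le\ell:=\lfloor t/2\rfloor$, independence of increments gives
\[
\Pi(\lambda_m-\lambda_{m-1})=\int\delta_a\otimes\big(N(w,t-m)-N(0,t)\big)\,\eta_m(da,dw).
\]
By (\ref{gauss}) its norm is at most $C\sqrt m\,e^{-cm/2}t^{-1/2}$. Summing over $m$, we get $\|\Pi\lambda_\ell\|\le Ct^{-1/2}$. Lemma \ref{smooth} now yields
\[
\|\LL(J_t,W_t)-\LL(I_\infty)\otimes N(0,t)\|\le C_xt^{-1/2}.
\]
Apply the map $(a,w)\mapsto(1/a,\ t+\kappa w+r^{-1}\ln(xa))$. By (\ref{clock}) and (\ref{rev}), the first measure becomes $\LL(g^x_t,\tau^x_t)$. The image of the second differs from $\gamma\otimes N(t,\kappa^2t)$ by at most $\E|\ln(xI_\infty)|/(\sigma\sqrt t)$. This proves (\ref{llt1}). Applying $(a,s)\mapsto a\Psi(s^+,z)$ and (\ref{dec}) gives (\ref{llt2}).
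\end{proof}

\begin{remark}
The rate in (\ref{llt1}) is attained. Take $x=1$ and the test function $\exp\{i(s-t+r^{-1}\ln a)/\sqrt t\}$. By (\ref{clock}), its integrals against the two measures are $e^{-\kappa^2/2}$ and $e^{-\kappa^2/2}\E u^{i/(r\sqrt t)}$. Their difference has exact order $t^{-1/2}$, because $\E\ln u<\ln\E u=0$.
\end{remark}

For later use we note that the bound on Gaussian translates gives, for each $h\ge0$,
\begin{equation}\label{shift}
\sup_{z\in D}\|\Psi_h\mu_{t,z}-\mu_{t,z}\|\le\frac h{\kappa\sqrt t}+4\,\PP(\kappa G<-\sqrt t)\to0\qquad(t\to\infty).
\end{equation}

\section{Stationary Measures, Weak Convergence and Ergodicity}

For bounded Borel $f$ we write $\bar f(z)=\int f(az)\gamma(da)$, so that $S\mu(f)=\mu(\bar f)$.

\begin{theorem}[Classification of Stationary Measures]\label{class}
For every $n$ and every real matrix $(a_{ij})$, the map $S_\sigma$ is an affine homeomorphism from $\II(\Psi)$ onto the set of stationary measures of (\ref{slv}). The measure $\nu=S_\sigma\mu$ is ergodic if and only if $\mu$ is ergodic. In that case $P_tf\to\nu(f)$ in $L^2(\nu)$ for every $f\in L^2(\nu)$; in particular $\nu$ is mixing.
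\end{theorem}

\begin{proof}
Let $\mu\in\II(\Psi)$, and let $Z$ have law $\mu$ and be independent of $B$. Then $uZ$ has law $S\mu$ and is independent of $(B_t)_{t\ge0}$. Given $\omega$, the point $\Psi(T_t(\omega),Z)$ has law $\mu$. By (\ref{udec}), $\Phi(t,\omega,uZ)$ has law $S\mu$. So $S\mu$ is stationary.

Conversely, let $\nu$ be stationary and put $\mu_t=\int\mu_{t,y}\,\nu(dy)$. Integrating (\ref{llt2}) with $x=1$, we find $\|\nu-S\mu_t\|\le Ct^{-1/2}$. By Lemma \ref{inj}, $\mu_t$ converges weakly to some $\mu$ with $S\mu=\nu$. As $D$ is a cone, $\mu(D)=\nu(D)=1$. As $\Psi_h$ is continuous on $D$, we have $\Psi_h\mu_t\to\Psi_h\mu$ weakly. Then (\ref{shift}) gives $\Psi_h\mu=\mu$.

By Lemma \ref{inj}, $S$ is therefore an affine homeomorphism between the two convex sets. It preserves their extreme points, which are the ergodic measures.

Let $\mu$ be ergodic. The operators $K_t\phi(z)=\mu_{t,z}(\phi)$ are contractions of $L^2(\mu)$ that fix the constants. By (\ref{shift}), $K_t(\phi\circ\Psi_h-\phi)\to0$ for bounded $\phi$. By ergodicity these differences span a dense subspace of the functions of mean zero. Hence $K_t\phi\to\mu(\phi)$ in $L^2(\mu)$ for all $\phi$. For bounded $f$ and fixed $x$, (\ref{llt2}) shows that $P_tf(xz)-K_t\bar f(z)\to0$ uniformly in $z$. Integrating the square against $\gamma(dx)\mu(dz)$, we get $P_tf\to\mu(\bar f)=\nu(f)$ in $L^2(\nu)$. The general case follows by density.
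\end{proof}

\begin{corollary}[Stationary Measures on a Cone]\label{cone}
Let $K$ be a compact invariant set of (\ref{dlv}) with $O\notin K$.
\begin{enumerate}
\item[(i)] The stationary measures concentrated on $\Lambda(K)\setminus\{O\}$ are the measures $S\mu$ with $\mu\in\II(\Psi)$ and $\mu(K)=1$.
\item[(ii)] There is exactly one if and only if $K$ is uniquely ergodic. This includes closed orbits and quasiperiodic tori. In that case $P(t,y,\cdot)$ converges weakly to it whenever ${\rm dist}(\Psi(t,y),K)\to0$, and in particular for all $y\in\Lambda(K)\setminus\{O\}$.
\item[(iii)] If $K$ is a closed orbit and $y\in\Lambda(K)\setminus\{O\}$, the convergence is exponentially fast in total variation.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The measures $S\mu$ and $\mu$ give the same mass to $\Lambda(K)\setminus\{O\}$. By (\ref{dec}) with $\sigma=0$, where $g^x_t\to1$, every orbit in this set approaches $K$. By Poincar\'e recurrence, an invariant measure on it is carried by $K$.

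(ii) The first assertion follows from (i) and injectivity. If the orbit of $y$ approaches $K$, the measures $\mu_{t,y}$ are tight. Their limit points are carried by $K$ and are invariant by (\ref{shift}). Now apply (\ref{llt2}).

(iii) Let $y=xz$ with $z\in K$. By (\ref{clock}), (\ref{dec}) and (\ref{rev}), $P(t,y,\cdot)$ is the law of
\[
J_t^{-1}\Psi\big(t+\kappa W_t+r^{-1}\ln(xJ_t),z\big).
\]
By Lemma \ref{smooth}, we may replace $J_t$ by $I_{t/2}$ with an exponentially small error. Given $(W_s)_{s\le t/2}$, the time argument is then Gaussian with variance $\kappa^2t/2$. Modulo the period, its law is exponentially close to the uniform one. Finally, $\LL(1/I_{t/2})$ is exponentially close to $\gamma$.
\end{proof}

\begin{remark}
Corollary \ref{cone} answers the uniqueness question of \cite{CDJNZ} affirmatively. It was also suggested there that $u(\theta_t\omega)\Psi(T_t(\omega),z)$ is a stationary process when $z$ lies on a closed orbit. By (\ref{udec}) this process is the solution with initial law $S\delta_z$. So for a fixed $z$ it is stationary only when $z$ is an equilibrium. It becomes stationary when $z$ is drawn, independently of the noise, from the Haar measure of the orbit.
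\end{remark}

The remaining values of $r$ also need no hypothesis on the matrix.

\begin{proposition}\label{sub}
If $r\le0$, then $\delta_O$ is the only stationary measure of (\ref{slv}).
\end{proposition}

\begin{proof}
Otherwise there is a stationary measure on the invariant set $\R^n_+\setminus\{O\}$. The process $w=\ln|y|$ satisfies $dw=(r+q(y))dt+\sigma dB_t$ with $|q(y)|\le C|y|$. Let $m$ be the stationary law of $w$, and let $b(w)$ be the conditional mean of $r+q(y)$ given $w$. Then $|b(w)-r|\le Ce^w$. By It\^o's formula, $\int(\frac{\sigma^2}2f''+bf')\,dm=0$ for $f\in C_c^\infty(\R)$. Hence $m$ has a locally absolutely continuous density $\varrho$, and $\frac{\sigma^2}2\varrho'=b\varrho+j$ for a constant $j$.

Integrate this equation over $[-L,0]$, and let $L\to\infty$ along a sequence on which $\varrho(-L)$ is bounded. Since $b\varrho$ is integrable on $(-\infty,0]$, we get $j=0$. Thus $\varrho(0)>0$, and for $w\le0$,
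\[
\varrho(w)=\varrho(0)\exp\Big\{\frac2{\sigma^2}\int_0^wb\Big\}\ge c\,e^{2rw/\sigma^2}\ge c>0.
\]
This contradicts the integrability of $\varrho$.
\end{proof}

\begin{remark}\label{ito}
The It\^o equation with rate $r$ is (\ref{slv}) with rate $r'=r-\sigma^2/2$. So $\delta_O$ is its only stationary measure when $\sigma^2\ge2r$. When $\sigma^2<2r$, the flow with rate $r'$ is obtained from $\Psi$ by multiplying space and speed by $r'/r$. The stationary measures are then the laws of $u'Z$, where $\LL(Z)\in\II(\Psi)$ and $u'$ is an independent Gamma variable with shape $\alpha-1$ and rate $\alpha$.
\end{remark}

We turn to a single initial point $y\in D$. Put $\varepsilon_{T,y}=\frac1T\int_0^T\delta_{\Psi(s,y)}ds$, and let $V(y)$ be the set of weak limit points of these measures as $T\to\infty$.

\begin{theorem}[Limits of Time Averages and of Transition Probabilities]\label{conv}
Let $y\in D$.
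\begin{enumerate}
\item[(i)] $\big\|\frac1T\int_0^TP(t,y,\cdot)dt-S\varepsilon_{T,y}\big\|\le CT^{-1/2}$, where $C$ depends only on $(r,\sigma)$.
\item[(ii)] Almost surely, $\frac1T\int_0^Tf(\Phi(t,\omega,y))dt-S\varepsilon_{T,y}(f)\to0$ for every $f\in C_c(\R^n_+)$.
\item[(iii)] $P(t,y,\cdot)$ converges weakly to a probability measure $\nu$ if and only if $\nu=S\mu$ and
\begin{equation}\label{window}
\frac1{c\sqrt t}\int_t^{t+c\sqrt t}\delta_{\Psi(s,y)}\,ds\to\mu\quad\text{weakly, for every }c>0 .
\end{equation}
\end{enumerate}
In particular, the expected occupation measures, and almost surely the occupation measures themselves, have exactly $S(V(y))$ as their set of weak limit points. Whether $P(t,y,\cdot)$ converges does not depend on $\sigma$.
\end{theorem}

\begin{proof}
(i) By (\ref{llt2}), it suffices to compare $\frac1T\int_0^TN(t,\kappa^2t)dt$ with the uniform law on $[0,T]$. For $s>0$ we have the classical identity
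\[
\int_0^\infty(2\pi\kappa^2t)^{-1/2}e^{-(s-t)^2/(2\kappa^2t)}dt=1 .
\]
So the first measure has density at most $1/T$ on $[0,T]$, and the distance is twice its mass outside $[0,T]$. With $U$ uniform on $[0,T]$, that mass is at most
\[
\PP\big({\rm dist}(U,\{0,T\})\le\kappa\sqrt T|G|\big)\le2\kappa/\sqrt T .
\]

(ii) Take $x=1$ in (\ref{dec}). Let $f$ be either a $C^1$ function with compact support or the constant $1$. Let $\psi\in C^1_c(0,\infty)$ with $0\le\psi\le1$. The functions
\[
F_s(a)=f(a\Psi(s,y))\,\psi(a)/a
\]
are bounded and Lipschitz in $a$, uniformly in $s$, because $z\cdot\nabla f(z)$ is bounded. Put $Y_s=F_s(\hat g_s)-\hat\gamma(F_s)$.

Two solutions of (\ref{cir}) driven by the same noise stay ordered, and the mean of their difference decays as $e^{-rh}$ in time $h$. Comparing with a stationary solution, we obtain
\[
\big|\E[Y_{s+h}\mid\hat g_v,\ v\le s]\big|\le Ce^{-rh}(1+\hat g_s).
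\]
Since $\E\hat g_s$ is bounded, $|\E Y_sY_{s+h}|\le Ce^{-rh}$, and so $\E(\int_0^LY_sds)^2\le CL$. The Borel--Cantelli lemma along $L=k^2$ and the boundedness of $Y$ give $L^{-1}\int_0^LY_sds\to0$ almost surely. Now
\[
\int_0^Tf(\Phi(t,\omega,y))\psi(g_t)\,dt=\int_0^{\tau_T}F_s(\hat g_s)\,ds,\qquad\tau_T/T\to1,
\]
and $|\hat\gamma(F_s)-\bar f(\Psi(s,y))|\le(1-\gamma(\psi))\sup|f|$. The case $f=1$ gives $T^{-1}\int_0^T\psi(g_t)dt\to\gamma(\psi)$. Hence the upper limit of the absolute difference in (ii) is at most $2(1-\gamma(\psi))\sup|f|$. Let $\psi\uparrow1$ along a sequence, and let $f$ run through a countable dense set.

(iii) By (\ref{llt2}) and Lemma \ref{inj}, $P(t,y,\cdot)\to\nu$ if and only if $\mu_{t,y}\to\mu$ with $S\mu=\nu$. Fix a bounded continuous $f$, and put $h(v)=f(\Psi(v^2,y))$ for $v\in\R$. If $\eta$ is a normal or uniform variable, then
\[
(v+c\eta/2)^2=v^2+cv\big(\eta+c\eta^2/(4v)\big),
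\]
and $\LL(\eta+c\eta^2/(4v))\to\LL(\eta)$ in total variation as $v\to\infty$. Therefore $\mu_{v^2,y}(f)=\E h(v+\kappa G/2)+o(1)$. Likewise the average of $f$ in (\ref{window}) at $t=v^2$ is $\E h(v+cU/2)+o(1)$, with $U$ uniform on $[0,1]$.

Wiener's Tauberian theorem \cite{Wi} states the following for a bounded function $h$. If $h*k(v)\to a\int k$ as $v\to\infty$ for a family of kernels $k\in L^1$ whose Fourier transforms have no common zero, then the same holds for all $k\in L^1$. Both the Gaussian kernel and the family of uniform kernels meet this condition. So the two kinds of convergence are equivalent.

The last assertions follow from (i)--(iii) and Lemma \ref{inj}.
\end{proof}

\section{Limiting Measures for Stationary Measures and Their Supports}

A \emph{limiting measure} is a weak limit of stationary measures $\nu_k$ of (\ref{slv}) with noise intensities $\sigma_k\to0$. The \emph{measure center} $M(\Psi)$ is the closure of the union of the supports of the invariant measures. The Birkhoff center $B(\Psi)$ is the closure of the set of recurrent points. Poincar\'e recurrence gives $M(\Psi)\subset B(\Psi)$.

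\begin{theorem}[Zero-Noise Limits]\label{zero}
Let $(a_{ij})$ be arbitrary.
\begin{enumerate}
\item[(i)] If $\sigma_k\to0$, the stationary measures $S_{\sigma_k}\mu_k$ converge weakly if and only if the $\mu_k$ do, and the limits agree. Hence the set of limiting measures is the weak closure of $\II(\Psi)$. If $D=\R^n_+$, it is $\II(\Psi)$ itself.
\item[(ii)] The union of the supports of the limiting measures is exactly $M(\Psi)$.
\item[(iii)] In the quadratic Wasserstein distance,
\[
W_2(S_\sigma\mu,\mu)\le\frac{\sigma}{\sqrt{2r}}\Big(\int|y|^2d\mu\Big)^{1/2},
\]
with equality when $\mu$ is the Dirac measure at an equilibrium.
\item[(iv)] If (\ref{dlv}) is dissipative, the set of all stationary measures, for all $\sigma>0$, is tight.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $S_{\sigma_k}\mu_k=\LL(u_kZ_k)$. Since $\E(u_k-1)^2=\sigma_k^2/(2r)$, both $u_k$ and $1/u_k$ tend to $1$ in probability. Slutsky's theorem and Theorem \ref{class} give (i); when $D=\R^n_+$, the set $\II(\Psi)$ is closed by continuity of $\Psi$.

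By (i), every limiting measure is carried by the closed set $M(\Psi)$. A convex combination, with positive weights, of a countable dense subset of $\II(\Psi)$ is a limiting measure with support $M(\Psi)$. This proves (ii).

The coupling $(uZ,Z)$ gives (iii), and it is the only coupling when $Z$ is constant. For (iv), invariant measures live on the compact attractor, and $\int|y|\,dS_\sigma\mu=\int|y|\,d\mu$.
\end{proof}

We now show that (ii) is strictly stronger than the inclusion in $B(\Psi)$ proved in \cite{CDJNZ}, even for competitive systems, that is, systems with all $a_{ij}<0$. We use three known facts.

\begin{enumerate}
\item[(A)] \emph{Time change} \cite{To}. Let a measurable flow preserve a finite measure $m$. Let $w>0$ be integrable, with divergent integrals along both half-orbits. Then the flow run in the new time $ds=w\,dt$ preserves $wm$.
\item[(B)] \emph{Recurrence of cocycles} \cite{At}. Let an ergodic automorphism of a probability space be extended by a real integrable cocycle of mean zero. Then the skew product is conservative.
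\item[(C)] \emph{Carrying simplex} \cite{Hi}. A competitive system (\ref{dlv}) is dissipative. It has a compact invariant set $\Sigma$, which attracts all nonzero orbits and is mapped homeomorphically onto the standard simplex by radial projection.
\end{enumerate}

The construction places a cylinder flow over a Liouville rotation, a classical source of recurrence without finite invariant measures, inside an LV system.

\begin{theorem}[The Birkhoff Center Is Not Optimal]\label{strict}
There is a competitive system (\ref{dlv}) on $\R^9_+$ with $M(\Psi)\ne B(\Psi)$. It has a recurrent point with a neighborhood that is null for every limiting measure.
\end{theorem}

\begin{proof}
\emph{Step 1: a cocycle.} There is a three dimensional system $\dot\xi_i=\xi_if_i(\xi)$, with affine $f_i$, that has an asymptotically stable closed orbit $\Gamma$ in the open orthant \cite{Ho}. Let $\mathcal B$ be its basin. Rescale time so that the least period is $2\pi$, and let $\xi(\vartheta)$ be the periodic solution. It is real analytic.

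For $p\in\R^3$ write $\xi^p=\prod_i\xi_i^{p_i}$. By the Stone--Weierstrass theorem these functions span a dense subspace of $C(\Gamma)$. So each Fourier coefficient of $\vartheta\mapsto\xi(\vartheta)^p$ is an analytic function of $p$ that does not vanish identically. Fix $p$ such that all Fourier coefficients of $\chi(\vartheta)=\xi(\vartheta)^p$ are nonzero. Let $\bar\chi$ be the mean of $\chi$. On the two-torus, with its normalized Haar measure, define
\[
H^\beta_T(\vartheta,\vartheta')=\int_0^T\Big(\frac{\chi(\vartheta+s)\chi(\vartheta'+\beta s)}{\bar\chi^2}-1\Big)ds .
\]
If $\beta=k/l$ is a positive rational, $H^\beta_T/T$ converges to an analytic function. Its Fourier coefficient at $(k,-l)$ is nonzero, so the function is nonzero almost everywhere. Consequently the open sets
\[
E_j=\{\beta>0:\ \text{for some }T>0,\ |H^\beta_T|>j\text{ on a set of measure}>1/2\}
\]
contain all positive rationals. By Baire's theorem we can fix an irrational $\beta\in\bigcap_jE_j$. For this $\beta$, the laws of $H^\beta_T$, $T>0$, are not tight.

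\emph{Step 2: an LV system with eight species.} For $\zeta=(\xi,\xi',v,w)$ consider
\begin{equation}\label{eight}
\dot\xi_i=\xi_if_i(\xi),\quad\dot\xi_i'=\beta\xi_i'f_i(\xi'),\quad
\dot v=v\,p\cdot\big(f(\xi)+\beta f(\xi')\big),\quad\dot w=w(v-1).
\end{equation}
The open set $U=\mathcal B\times\mathcal B\times(0,\infty)^2$ is positively invariant, and solutions in it exist for all positive times. The function $q=v/(\xi^p(\xi')^p)$ is a first integral.

Suppose that $U$ carries an invariant probability measure, which we may take ergodic. Then $q$ is almost surely constant, and the law of $(\xi,\xi')$ is the Haar measure of $\Gamma\times\Gamma$. Moreover
\[
\ln w(T)-\ln w(0)=\int_0^T\big(q\chi(\vartheta+s)\chi(\vartheta'+\beta s)-1\big)ds .
\]
The laws of the left side are tight, since both terms have the same fixed law. Dividing by $T$, we find $q\bar\chi^2=1$. The right side is then $H^\beta_T$, which contradicts Step 1. So $U$ carries no nonzero finite invariant measure.

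On the invariant set $\{\xi,\xi'\in\Gamma,\ q\bar\chi^2=1\}$, the system is the extension of the irrational linear flow by the mean zero cocycle $H^\beta_T$. Applying (B) to an ergodic time map of the linear flow, we obtain a recurrent point $\zeta^*\in U$.

\emph{Step 3: a common growth rate.} We use Hofbauer's projective transformation \cite{Ho}. Put $\zeta_0=1$ and write (\ref{eight}) as $\dot\zeta_i=\zeta_i\sum_{j=0}^8m_{ij}\zeta_j$, with $m_{0j}=0$. Choose $c>\max m_{ij}$ and set $a_{ij}=m_{ij}-c$ for $0\le i,j\le8$. The resulting system (\ref{dlv}) is competitive.

For an interior solution, the ratios $\zeta_i=y_i/y_0$ solve (\ref{eight}) in the time $ds=y_0\,dt$, and
\[
dy_0/ds=r-cy_0\sum_{j=0}^8\zeta_j .
\]
Let $\tilde U$ be the open cone of points whose ratios lie in $U$. On $\tilde U$ we have $s\to\infty$ as $t\to\infty$. Indeed, otherwise $\zeta$ would stay bounded, the last equation would bound $y_0$ from below, and $\int y_0\,dt$ would diverge. In particular $\tilde U$ is positively invariant, and by (C) the point of $\Sigma$ with ratios $\zeta^*$ is recurrent. Thus $B(\Psi)$ meets $\tilde U$.

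Suppose that some $\mu\in\II(\Psi)$ charges $\tilde U$. Its restriction to $\tilde U$ is invariant and is carried by $\Sigma$. By Poincar\'e recurrence, (A) applies to it with $w=y_0$. So $y_0\mu|_{\tilde U}$ projects to a nonzero finite invariant measure of (\ref{eight}) on $U$, contrary to Step 2. Hence $M(\Psi)\cap\tilde U=\emptyset$, and Theorem \ref{zero} completes the proof.
\end{proof}

\section{Random Equilibria and Entropy}

A stationary measure describes solutions whose initial value is independent of the future noise. We now drop this restriction. A probability measure $m=\PP(d\omega)m_\omega(dy)$ on $\Omega\times D$ is \emph{$\Phi$-invariant} if it is preserved by $(\omega,y)\mapsto(\theta_t\omega,\Phi(t,\omega,y))$ for all $t\ge0$. It is of \emph{product type} if, for some $\mu\in\II(\Psi)$, almost every $m_\omega$ is the image of $\mu$ under $z\mapsto u(\omega)z$. A \emph{random equilibrium} is a measurable map $v:\Omega\to D$ such that $\PP(d\omega)\delta_{v(\omega)}$ is $\Phi$-invariant. The examples in \cite{CDJNZ,XZZ} are $u(\omega)Q$, with $Q$ an equilibrium of (\ref{dlv}).

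The map $t\mapsto T_t(\omega)$ is a homeomorphism of $\R$. Define a flow $\hat\theta$ on $\Omega$ by $\hat\theta_{T_t(\omega)}\omega=\theta_t\omega$. By (A) it preserves the probability measure $\hat\PP=u\PP$.

A flow is \emph{Bernoulli} if its time-one map is isomorphic to a Bernoulli shift. We use the following results \cite{Or,OW,Gl}.
\begin{itemize}
\item Weak Bernoulli partitions generate Bernoulli factors. Nontrivial factors, products and increasing unions of Bernoulli systems are Bernoulli.
\item Bernoulli flows with the same entropy, finite or infinite, are isomorphic (Ornstein).
\item An ergodic automorphism has every Bernoulli shift of smaller entropy as a factor (Sinai).
\item The only joining of a Bernoulli shift with a system of zero entropy is the product (Furstenberg \cite{F67}).
\end{itemize}
The next lemma is of the same kind as the result of Feldman and Smorodinsky \cite{FS} on Markov chains.

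\begin{lemma}\label{bern}
$(\Omega,\hat\PP,\hat\theta)$ is a Bernoulli flow of infinite entropy, and $\bigcap_{s>0}\hat\theta_{-s}^{-1}\mathcal F_-$ is trivial.
\end{lemma}

\begin{proof}
Let $\hat u_s=u(\hat\theta_s\omega)$. This process determines $\omega$, because
\[
t=\int_0^s\frac{dv}{\hat u_v},\qquad rt+\sigma B_t=rs+\ln(\hat u_s/\hat u_0)\qquad\text{when }s=T_t(\omega).
\]
The same formulas show that $\mathcal F_-=\sigma(\hat u_s:s\le0)$. The density $u$ is $\mathcal F_-$-measurable, so under $\hat\PP$ the process $(B_t)_{t\ge0}$ is still a Brownian motion independent of $\mathcal F_-$. Hence $\hat u$ is the stationary solution of (\ref{cir}).

The transition laws of (\ref{cir}) are scaled noncentral $\chi^2$ laws. Their densities converge pointwise to that of $\hat\gamma$, so they converge in total variation. Thus $\hat u$ is absolutely regular. In particular its remote past is trivial, and every finite partition measurable with respect to $\sigma(\hat u_s:|s|\le k)$ is weak Bernoulli for $\hat\theta_1$. An increasing sequence of such partitions generates $\mathcal F$, so $\hat\theta_1$ is Bernoulli.

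For a finite partition $\mathcal P$ of $(0,\infty)$, the entropy of $\hat\theta_1$ is at least $H(\mathcal P(\hat u_1)\mid\hat u_0)$. These numbers are unbounded, since the transition laws have no atoms.
\end{proof}

\begin{theorem}[Classification of Random Invariant Measures]\label{rds}
Let $(a_{ij})$ be arbitrary.
\begin{enumerate}
\item[(i)] In the coordinate $z=y/u(\omega)$, the map $m\mapsto um$ is a bijection from the $\Phi$-invariant measures onto the joinings of $(\hat\theta,\hat\PP)$ with the flows $(\Psi,\mu)$, $\mu\in\II(\Psi)$.
\item[(ii)] All $\Phi$-invariant measures are of product type if and only if every $\mu\in\II(\Psi)$ has zero entropy. For a dissipative system, this means that $\Psi$ has zero topological entropy on its attractor.
\item[(iii)] The random equilibria are the maps $v=u\pi$, where $\pi$ is a factor map from $(\hat\theta,\hat\PP)$ onto some $(\Psi,\mu)$. The measures $\mu$ that occur are exactly the Dirac measures at equilibria and the Bernoulli measures of $\Psi$.
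\item[(iv)] The only $\mathcal F_-$-measurable random equilibria are $u(\omega)Q$, with $Q$ an equilibrium.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By (\ref{udec}), in the coordinate $z$ the skew product is
\[
\Theta_t(\omega,z)=(\theta_t\omega,\Psi(T_t(\omega),z)).
\]
At every point of the image of $\Theta_k$, the backward orbit of $z$ exists up to the time $T_{-k}(\omega)$, and $T_{-k}(\omega)\to-\infty$. So an invariant measure is carried by $\Omega\times D^*$, where $D^*$ is the Borel set of points with orbits defined on all of $\R$. Likewise every $\mu\in\II(\Psi)$ is carried by $D^*$.

On $\Omega\times D^*$ the maps $\Theta_t$ form a flow. In the time $ds=u\,dt$ this flow is the direct product $\hat\theta_s\times\Psi_s$. By (A), applied with $u$ and with $1/u$, the measure $m$ is $\Theta$-invariant with marginal $\PP$ if and only if $um$ is $\hat\theta\times\Psi$-invariant with marginal $\hat\PP$. This proves (i). Note that $m$ and $um$ have the same conditional measures given $\omega$. Thus product type corresponds to product joinings, and random equilibria correspond to graph joinings.

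(ii) If all entropies vanish, every joining is a product by Lemma \ref{bern} and Furstenberg's theorem.

Otherwise some ergodic $\mu$ has positive entropy. Choose $s_0>0$ such that $\Psi_{s_0}$ is ergodic for $\mu$; only countably many values are excluded. By Sinai's theorem, $\Psi_{s_0}$ and $\hat\theta_{s_0}$ have a common nontrivial factor. The relatively independent joining $\lambda$ over this factor is not the product. The average
\[
\frac1{s_0}\int_0^{s_0}(\hat\theta_s\times\Psi_s)\lambda\,ds
\]
is a joining of the two flows. Suppose it equals $\hat\PP\otimes\mu$. This product is ergodic for $\hat\theta_{s_0}\times\Psi_{s_0}$, because $\hat\theta_{s_0}$ is mixing. So almost every measure in the average equals $\hat\PP\otimes\mu$, and hence so does $\lambda$. This is a contradiction, so a joining other than the product exists. The last sentence of (ii) is the variational principle.

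(iii) Graph joinings are the same as factor maps. By Lemma \ref{bern}, a factor of $\hat\theta$ is either trivial or Bernoulli. Conversely, if $(\Psi,\mu)$ is Bernoulli, then $(\hat\theta\times\Psi,\hat\PP\otimes\mu)$ is a Bernoulli flow of infinite entropy. It is therefore isomorphic to $\hat\theta$. Composing the isomorphism with the second projection gives $\pi$.

(iv) If $v$ is $\mathcal F_-$-measurable, so is $\pi$. For every $s>0$ we have $\pi=\Psi_s\circ\pi\circ\hat\theta_{-s}$ almost surely. By Lemma \ref{bern}, $\pi$ is constant, and its value is an equilibrium.
\end{proof}

In three dimensional competitive systems every recurrent orbit is an equilibrium or a closed orbit \cite{CJN}. So there all $\Phi$-invariant measures are of product type, and the $u(\omega)Q$ are the only random equilibria. In higher dimensions the other alternative does occur.

\begin{example}
We use a variant of the monomial embedding of Brenig and Goriely \cite{BG}. Take a smooth flow on the simplex $\{x\in\R^4_+:|x|=1\}$ with a suspended horseshoe in its interior. Near the horseshoe, approximate the vector field in $C^1$ by one of the form $\dot x_i=x_ip_i(x)$, where the $p_i$ are polynomials and $\sum_ix_ip_i=0$ on the simplex. The hyperbolic basic set persists.

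Multiplying the field by a positive polynomial, we can make the periods of two closed orbits in this set incommensurable. The basic set is then topologically mixing, and its measure of maximal entropy is Bernoulli \cite{BR,Ra}.

Using $|x|=1$, make all $p_i$ homogeneous of the same degree $d\ge1$. For multi-indices $b$ with $|b|=d$, put $y_b=\binom dbx^b$. The map $x\mapsto y$ is injective, $\sum_by_b=1$, and
\[
\dot y_b=y_b\sum_ib_ip_i(x)=y_b\sum_{b'}m_{bb'}y_{b'}
\]
for some constants $m_{bb'}$. After slowing the flow down, we may assume that all $m_{bb'}<r$. Then these curves solve the competitive system (\ref{dlv}) with $a_{bb'}=m_{bb'}-r$. By Theorem \ref{rds}, for every $\sigma>0$ the system (\ref{slv}) has a random equilibrium that is not of the form $u(\omega)Q$. It necessarily depends on the future of the noise.
\end{example}

\section{The Turbulent Class of 3-Dim Competitive Systems}

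Let $n=3$ and all $a_{ij}<0$, and read indices modulo $3$. Let $R_1,R_2,R_3$ be the axial equilibria. At $R_j$ the growth rates of $y_{j+1}$ and $y_{j-1}$ are $\lambda_j^+$ and $-\lambda_j^-$, where
\[
\lambda^+_j=r(1-a_{j+1,j}/a_{jj}),\qquad\lambda^-_j=-r(1-a_{j-1,j}/a_{jj}).
\]
Up to a permutation of the indices, class 27\,c) is given by
\[
\lambda^\pm_j>0\quad(j=1,2,3),\qquad\rho:=\prod_j\lambda_j^-/\lambda_j^+>1 .
\]
In this class there is a unique positive equilibrium $Q^*$. Every interior orbit off the ray through $Q^*$ has as its omega limit set the heteroclinic cycle $R_1\to R_2\to R_3\to R_1$; see \cite{CJN} and \cite[Section 6]{CDJNZ}. So the ergodic invariant measures are the Dirac measures at the five equilibria. By Theorem \ref{class}, the stationary measures are the convex combinations of $\delta_O$, $S\delta_{Q^*}$ and $\nu_j:=S\delta_{R_j}$, $j=1,2,3$.

Appendix B of \cite{CDJNZ} treats the nonconvergence of the time averages for one symmetric choice of coefficients. We can now find all limit points for all coefficients in the class. Let $\bar\nu_k$ be the probability measure proportional to
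\[
\lambda^-_{k-1}\lambda^-_{k-2}\,\nu_k+\lambda^+_k\lambda^-_{k-2}\,\nu_{k-1}+\lambda^+_k\lambda^+_{k-1}\,\nu_{k-2}.
\]
Fix a point on each heteroclinic connection, and a small transversal disc through it. Let $y$ be an interior point off the ray through $Q^*$. Denote by $t_k$ the successive late times at which $\Psi(\cdot,y)$ crosses these discs, indexed so that the crossing at $t_k$ is on the way from $R_{k-1}$ to $R_k$.

\begin{theorem}[Limit Points in Class 27\,c)]\label{het}
Let $y$ be as above and $\sigma>0$.
\begin{enumerate}
\item[(i)] The weak limit points of $\frac1T\int_0^TP(t,y,\cdot)dt$, and almost surely those of $\frac1T\int_0^T\delta_{\Phi(t,\omega,y)}dt$, form the union of the three segments $[\bar\nu_{k-1},\bar\nu_k]$. These segments have positive length and contain no ergodic measure.
\item[(ii)] Let $t_k$ be the crossing time nearest to $t$, and put $p(t)=\PP\big(G<(t-t_k)/(\kappa\sqrt t)\big)$. Then, for every bounded continuous $f$,
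\[
P_tf(y)-p(t)\nu_k(f)-(1-p(t))\nu_{k-1}(f)\to0\qquad(t\to\infty).
\]
Hence the weak limit points of $P(t,y,\cdot)$ form the whole boundary of the triangle with vertices $\nu_1,\nu_2,\nu_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first recall the deterministic computation, which goes back to \cite{ML,Ga}. The part of the cycle outside the $\epsilon$-neighborhoods of the equilibria is traversed in bounded time. By continuous dependence on initial values, the discs are eventually crossed in cyclic order, and $\ell_k:=t_{k+1}-t_k\to\infty$. Moreover, for each $\epsilon>0$ there is $L$ such that, for large $k$,
\begin{equation}\label{near}
|\Psi(s,y)-R_k|<\epsilon\qquad\text{for }t_k+L\le s\le t_{k+1}-L .
\end{equation}
The coordinate $y_{k+1}=y_{k-2}$ is bounded away from $0$ and $\infty$ at the times $t_{k-1}$ and $t_{k+1}$. Integrating its logarithmic derivative between them, we get
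\[
O(1)=-(\lambda^-_{k-1}+o(1))\ell_{k-1}+(\lambda^+_k+o(1))\ell_k .
\]
Thus $\ell_k/\ell_{k-1}=\lambda^-_{k-1}/\lambda^+_k+o(1)$ and $\ell_{k+3}/\ell_k\to\rho$. It follows that
\begin{equation}\label{geom}
\ell_k+\ell_{k-3}+\dots=(1+o(1))\frac{\ell_k}{1-\rho^{-1}},\qquad\min(\ell_{k-1},\ell_k)\ge c\,t_{k+1}
\end{equation}
for some $c>0$.

(i) By (\ref{near}) and (\ref{geom}), the measure $\varepsilon_{t_{k+1},y}$ is asymptotically carried by $R_k,R_{k-1},R_{k-2}$, with weights proportional to $\ell_k,\ell_{k-1},\ell_{k-2}$. So $S\varepsilon_{t_{k+1},y}-\bar\nu_k\to0$ weakly. For $t_k\le T\le t_{k+1}$, again by (\ref{near}),
\[
S\varepsilon_{T,y}=\frac{t_k}T\,\bar\nu_{k-1}+\Big(1-\frac{t_k}T\Big)\nu_k+o(1)
\]
in the weak sense, uniformly in $T$. The main term runs along a straight segment from $\bar\nu_{k-1}$ to $\bar\nu_k+o(1)$. Its length stays bounded below, since $t_k/t_{k+1}\le1-c$ and $\bar\nu_{k-1}\ne\nu_k$. Every point of $[\bar\nu_{k-1},\bar\nu_k]$ gives positive weight to all three $\nu_j$. Theorem \ref{conv} now gives (i).

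(ii) By (\ref{geom}), all crossing times other than $t_k$ are at distance at least $ct/2$ from $t$. So, with probability tending to one, $t+\kappa\sqrt t\,G$ lies in $(t_{k-1}+L,t_{k+1}-L)$ and outside $[t_k-L,t_k+L]$. It exceeds $t_k$ with probability $p(t)$. By (\ref{near}),
\[
\mu_{t,y}(\bar f)=p(t)\bar f(R_k)+(1-p(t))\bar f(R_{k-1})+o(1).
\]
Now apply (\ref{llt2}). Each value in $(0,1)$ is taken by $p(t)$ near every sufficiently late $t_k$, which gives the set of limit points.
\end{proof}

\section{Conclusions and Discussion}

For the system (\ref{slv}), the stationary measures are a copy of the invariant measures of (\ref{dlv}), in every dimension and at every noise intensity. The noise multiplies the state by a Gamma variable and averages the orbit over a time window of length of order $\sqrt t$. This averaging makes every ergodic stationary measure mixing. It does not select among the invariant measures: each of them is a zero-noise limit, however unstable it may be. Positive entropy of (\ref{dlv}) shows up in the existence of invariant measures that anticipate the noise.

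For convection, Theorem \ref{het} shows that a fluctuating Rayleigh number alone does not make the exchange of rolls statistically periodic. The residence times still grow geometrically, and the noise only spreads the $k$-th transition over a Gaussian window of width $\kappa\sqrt{t_k}$.

Our arguments depend on the common growth rate and the common noise through (\ref{dec}). We make no claim for unequal rates or independent noises. We also do not know the least dimension in which the measure center and the Birkhoff center of (\ref{dlv}) can differ.

\end{document}
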